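\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\bx{{\mathbf x}}
\newcommand\bs{{\mathbf s}}
\newcommand\cA{{\mathcal A}}
\newcommand\cN{{\mathcal N}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\sgn}{sgn}

\title{Quasi-ordinary walls and the Pierce--Birkhoff conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we study which continuous piecewise polynomial functions on
$\R^n$ are finite maxima of minima of polynomials. The Pierce--Birkhoff
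conjecture, which predicted that all of them are, is false in general.
We prove it in every dimension when the discriminant of the walls, for one
linear projection, is a union of hyperplanes or has simple normal crossings.
This contains the known cases of two variables and of hyperplane partitions.
In three variables we prove it when the local discriminants have smooth
branches. We also show that every continuous piecewise polynomial function on
$\R^3$ is a maximum of minima of polynomials in $x,y,z$ and a single radical
$|q(x)|^{1/N}$. Whether the radical can always be removed is not decided here.
\end{abstract}

\maketitle

\section*{Introduction}

Let $t:\R^n\to\R$ be a \emph{piecewise polynomial function}, that is, a
continuous function which agrees with a polynomial on each member of a finite
semialgebraic covering of $\R^n$. It is called \emph{sup-inf definable} if
$t=\max_i\min_j h_{ij}$ for finitely many polynomials $h_{ij}$. The
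Pierce--Birkhoff conjecture \cite{BP,HI} states that this is always the case.

If $n\le2$, the conjecture is a theorem of Mah\'e \cite{Ma84}. Madden
\cite{Mad} reformulated the problem in terms of pairs of points of the real
spectrum and their separating ideals. Lucas, Madden, Schaub and Spivakovsky
reduced it to a connectedness property \cite{LMSS1}, which they proved for
regular rings of dimension two \cite{LMSS2}.

For $n>2$ the answer depends on the \emph{walls} of $t$, the hypersurfaces
along which its pieces meet. Lai and Lim \cite{LL} proved the conjecture for
all $n$ when the walls are hyperplanes. Lai, Lim and Ren \cite{LLR} recently
disproved it with quadratic walls for $n=30$, and they report counterexamples
down to $n=5$. For $n=3$ it is open. In that case Mah\'e \cite{Ma07} obtained a
sup-inf expression outside finitely many arbitrarily small balls. Lucas, Schaub
and Spivakovsky \cite{LSS} treated the pairs of points whose separating ideal
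has height at most two and, in dimension three, the pairs of complexity one.

The first main result of this article gives the conjecture, in every dimension
and degree, for a class of curved and singular walls, see Theorem~\ref{main1}.
\begin{quote}\em
If the discriminant of the walls of $t$ with respect to one variable is a
product of affine forms, or has simple normal crossings, then $t$ is sup-inf
definable.
\end{quote}
The hypothesis always holds for $n\le2$ and for hyperplane partitions, so the
theorems of \cite{Ma84} and \cite{LL} are special cases. It also covers
quasi-ordinary polynomials with monomial discriminant, with any number of
components.

The proof rests on the way the derivatives $\partial^jG/\partial z^j$ of a
quasi-ordinary polynomial $G$ separate from $G$. The Newton polyhedron of $G$
is a polygonal path \cite{GMN}, and the initial forms of the derivatives can be
read on its edges. This technique is used for the first derivative by Artal,
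Cassou-Nogu\`es, Luengo and Melle in \cite[\S4]{ACLM}. It goes back to Kuo and
Lu \cite{KL} for curves, and higher derivatives are studied in \cite{GG}. We
deduce from it a version of Thom's lemma for two points lying in
\emph{different} fibres of the projection, see Proposition~\ref{thom}.

The second main result concerns three variables. There the conjecture holds as
soon as, at each point, the walls have a local projection whose discriminant
has smooth branches, see Theorem~\ref{main2}. Every plane curve acquires smooth
branches after ramifying one coordinate. This leads to a statement with no
hypothesis on the walls, see Theorem~\ref{main3}.
\begin{quote}\em
In suitable linear coordinates, every piecewise polynomial function on $\R^3$
is a finite maximum of minima of polynomials in $x$, $y$, $z$ and
$|q(x)|^{1/N}$, for some $q\in\R[x]$ and $N\ge1$.
\end{quote}
This falls short of the conjecture for $n=3$, which asks for the same statement
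without the radical.

In \S\ref{sec-sep} we recall separating ideals and reduce the problem to
joining two points without crossing certain walls. The derivatives of
quasi-ordinary polynomials are studied in \S\ref{sec-qo}. The main results are
stated and proved in \S\ref{sec-all} and \S\ref{sec-three}.

\section{On separating ideals and walls}\label{sec-sep}

\subsection{Basic facts on points and types}
\mbox{}

We follow the terminology of \cite{BCR}. Throughout, $n=d+1$,
$\bx:=(x_1,\dots,x_d)$ and $A:=\R[\bx,z]$. The ring of Nash germs at
$0\in\R^n$, that is, of algebraic power series, is denoted by $\cN_n$.

By a \emph{point} we mean an element $a\in K^n$, where $K$ is a real closed
extension of $\R$ which we enlarge when needed. It represents a point of the
real spectrum of $A$. Semialgebraic sets and functions are extended to $K$
without change of notation. Germs in $\cN_n$ can be evaluated at the points
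with infinitesimal coordinates. A \emph{new infinitesimal} is an element
$\varepsilon>0$ of an extension of $K$ which is smaller than every positive
element of $K$.

Let $\cA$ be an $\R$-algebra whose elements can be evaluated at the points
under consideration.

\begin{definition}
A \emph{type} on $\cA$ is a pair $(I,P)$, where $I$ is a proper ideal, $\cA$ is
the disjoint union of $P$, $I$ and $-P$, and $P+I\subset P$. A point $a$
\emph{has this type} if $g(a)>0$ for all $g\in P$. In that case $\lambda\in K$
is called \emph{negligible at $a$} if
$$
|\lambda\,h(a)|<g(a)\qquad\text{for all } h\in\cA,\ g\in P.
$$
\end{definition}

\begin{remark}\label{negl}
The negligible numbers are infinitesimal. They form a convex subgroup of $K$,
stable under multiplication by the values $h(a)$, and it contains every new
infinitesimal. Since $P+I\subset P$, the value $h(a)$ is negligible if and only
if $h\in I$.
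\end{remark}

\begin{definition}[\cite{Mad}]
The \emph{separating ideal} $\langle a,b\rangle_{\cA}$ of two points is the
ideal generated by
$D:=\{\delta\in\cA\mid \delta(a)\ge0\ge\delta(b)\}$.
\end{definition}

\begin{lemma}[\cite{Mad}]\label{septype}
Let $I:=\langle a,b\rangle_{\cA}$. For every $h\in I$ there is $\delta\in D$
with $|h(a)|\le\delta(a)$. If $I\neq\cA$ and $P:=\{g\notin I\mid g(a)>0\}$,
then $(I,P)$ is a type, and both $a$ and $b$ have this type.
\end{lemma}

\begin{proof}
If $h=\sum c_i\delta_i$ with $\delta_i\in D$, take
$\delta:=\sum(1+c_i^2)\delta_i$. If $g\notin I$, then neither $g$ nor $-g$ is
in $D$, so $g$ has the same nonzero sign at $a$ and $b$. Finally let $g\in P$,
and let $h,\delta$ be as above. Then $g-\delta\notin I$ is positive at $b$,
hence at $a$. Therefore $(g+h)(a)>0$.
\end{proof}

\begin{lemma}\label{move}
Let $\cA=A$ or $\cA=\cN_n$, and let $a$ have the type $(I,P)$. If the
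coordinates of $\tilde a-a$ are negligible at $a$, then every point of the
segment $[a,\tilde a]$ has the type $(I,P)$.
\end{lemma}

\begin{proof}
Let $g\in P$. On the segment, the partial derivatives of $g$ are bounded by the
value at $a$ of an element of $\cA$. By the mean value theorem $g$ differs
there from $g(a)$ by negligible numbers, so it stays positive.
\end{proof}

Replacing $a$ by such a point $\tilde a$ will be called a \emph{move}. No
element of $\cA\setminus I$ vanishes along a move.

\subsection{Reduction to a connectedness statement}
\mbox{}

\begin{notation}\label{walls}
A \emph{wall polynomial} of $t$ is a reduced polynomial $f\neq0$ such that $t$
is a polynomial on each connected component of $\{f\neq0\}$. These components
are the \emph{chambers}, and the irreducible factors of $f$ are the
\emph{walls}. For a point $a$, we denote by $t_a$ the polynomial giving $t$ on
a chamber whose closure contains $a$. Two choices of $t_a$ agree at $a$, so
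they are congruent modulo $\langle a,b\rangle_A$ for every $b$.

We say that $f$ is \emph{prepared} if $f=f_0(\bx)f_1(\bx,z)$ with $f_1$ monic
in $z$. This can always be achieved by a linear change of coordinates. The
\emph{discriminant} of $f$ is then
$$
\Delta:=f_0\cdot\Disc_z(f_1),
$$
with the convention $\Disc_z(f_1)=1$ if $\deg_zf_1\le1$. We use the same words
for a reduced germ $f=(\text{unit})\cdot f_0(\bx)f_1(\bx,z)$ in $\cN_n$, where
$f_1$ is a Weierstrass polynomial.
\end{notation}

The next two lemmas are Madden's criterion \cite{Mad} and the reduction to
connectedness of \cite{LMSS1}. We include the proofs, since we also need them
for a ring larger than $A$.

\begin{lemma}\label{criterion}
Let $B\supset A$ be a ring of semialgebraic functions on $\R^n$. If
$t_a-t_b\in\langle a,b\rangle_B$ for all points $a,b$, then $t$ is a finite
maximum of minima of elements of $B$.
\end{lemma}

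\begin{proof}
Take $\delta\in D$ with $|(t_a-t_b)(a)|\le\delta(a)$ and put $h:=t_b+\delta$.
Then $(a,b)$ lies in the semialgebraic set $\{h\ge t\}\times\{h\le t\}$. By
compactness of the constructible topology, finitely many of these sets, given
by $h_1,\dots,h_r$, cover $\R^n\times\R^n$. For $p\in\R^n$ let
$E(p):=\{i\mid h_i(p)\ge t(p)\}$. Then $\min_{i\in E(p)}h_i\le t$ everywhere,
with equality at $p$. There are finitely many sets $E(p)$, and $t$ is the
maximum of these minima.
\end{proof}

\begin{lemma}\label{join}
Let $J$ be an ideal of $A$. Assume that $a$ and $b$ lie in a semialgebraically
connected subset of $K^n$ on which no wall outside $J$ vanishes. Then
$t_a-t_b\in J$.
\end{lemma}

\begin{proof}
Let $g$ be the product of the walls outside $J$. Connected components are
compatible with real closed extensions \cite[\S5.3]{BCR}, so $a$ and $b$ lie in
the same component $O$ of $\{g\ne0\}\subset\R^n$. The chambers defining $t_a$
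and $t_b$ meet $O$, hence they are contained in it.

The set $\Sigma:=\{f=0,\ df=0\}$ has codimension at least two, so
$O\setminus\Sigma$ is connected. At a zero of $f$ in $O\setminus\Sigma$ exactly
one wall $w$ vanishes, and $w\in J$. The polynomials giving $t$ on the two
sides agree on a smooth $(n-1)$-dimensional piece of $\{w=0\}$, so $w$ divides
their difference. Thus the class modulo $J$ of the polynomial giving $t$ is
locally constant on $O\setminus\Sigma$.
\end{proof}

\section{Quasi-ordinary polynomials and their derivatives}\label{sec-qo}

\subsection{Face polynomials}
\mbox{}

\begin{notation}
Let $k\subset K$ be a real closed subfield. We write $u\ll v$ if $|u|<c|v|$ for
all $c>0$ in $k$, and $u\lesssim v$ if $|u|\le c|v|$ for some $c\in k$. The
elements $u\lesssim1$ form a valuation ring, whose residue field
$\kappa\supset k$ is real closed. An element $u\ll1$ is written $o(1)$.

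Let $\cN$ be the ring of algebraic power series over $k$ in
$\bs:=(s_1,\dots,s_\nu)$, and let $\cN^*:=\cN[1/s_1\cdots s_\nu]$. A point
$\sigma\in K^\nu$ is \emph{small} if $0<\sigma_i\ll1$ for all $i$. Monomials in
$\bs$ may have negative exponents, and \emph{unit} means a power series with
nonzero constant term. A monomial times a unit of $\cN$ has the same sign at
all small points.
\end{notation}

A monic polynomial $F\in\cN^*[z]$ is \emph{quasi-ordinary} if its discriminant
is a monomial times a unit. The Abhyankar--Jung theorem \cite{Ab,PR} states
that a monic polynomial over $k(\sqrt{-1})[[\bs]]$ with such a discriminant
splits into linear factors after a substitution $s_i\mapsto s_i^N$. We apply it
after multiplying $z$ by a monomial to clear denominators. The substitution is
a bijection on small points, so we may assume that
$$
F=\prod_i(z-\zeta_i),\qquad \zeta_i\in\cN^*[\sqrt{-1}].
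$$
Each difference $\zeta_i-\zeta_j$ divides the discriminant, hence it is a
monomial times a unit. We call $\zeta_i$ \emph{real} if $\zeta_i\in\cN^*$.

\begin{remark}\label{graphs}
Let $Q:=(0,\eta)^\nu\subset k^\nu$, with $\eta>0$ small enough. No difference
of roots vanishes on $Q$. In particular a root which is not real differs from
its conjugate at every point of $Q$. So the zero set of $F$ in $Q\times k$ is
the disjoint union of the graphs of the real roots.
\end{remark}

Let $G\in\cN^*[z]$ be a monic factor of $F$, and let $\zeta$ be a real root of
$G$. Write
$$
G(\bs,\zeta+u)=u\prod_i(u-\rho_i),\qquad \rho_i=\bs^{\lambda_i}(c_i+\cdots),
\quad c_i\ne0 .
$$
Since $\rho_i-\rho_j$ is also a monomial times a unit, the exponents
$\lambda_i$ are totally ordered for the product order. This is the fact that
the Newton polyhedron is a polygonal path, cf.\ \cite{GMN,ACLM}. Let
$r_1,\dots,r_e$ be the distinct monomials $\bs^{\lambda_i}$, numbered so that
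$r_1\ll\dots\ll r_e$ at all small points. We say that $\rho_i$ has \emph{level}
$\ell$ if $\bs^{\lambda_i}=r_\ell$. For $0\le\ell\le e$ put
$$
m_\ell:=1+\#\{\rho_i\text{ of level}\le\ell\},\qquad
M_\ell:=\prod_{\text{level}>\ell}(-\rho_i).
$$
For $1\le\ell\le e$ the \emph{face polynomial} is
$$
p_\ell(w):=w^{m_{\ell-1}}\prod_{\text{level}=\ell}(w-c_i).
$$
Conjugation preserves levels. Hence $p_\ell\in k[w]$, and $M_\ell\in\cN^*$ has
a well-defined sign at small points. The lowest nonzero coefficient of $p_\ell$
has the sign of $M_{\ell-1}M_\ell$.

Fix a small point $\sigma$, at which all series are now evaluated. An element
$u\ne0$ of $K$ lies \emph{on the edge $\ell$} if
$r_\ell\lesssim u\lesssim r_\ell$. It lies \emph{at the vertex $\ell$} if
$r_\ell\ll u\ll r_{\ell+1}$, where the conditions involving $r_0$ or $r_{e+1}$
are void. Exactly one of these \emph{positions} occurs, and we order them by
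the size of $u$.

\begin{lemma}\label{initial}
Write $G^{(j)}:=\partial^jG/\partial z^j$.
\begin{enumerate}
\item If $u\lesssim r_\ell$ and $w:=u/r_\ell$, then for all $j\ge0$
$$
G^{(j)}(\sigma,\zeta+u)=M_\ell\,r_\ell^{m_\ell-j}
\bigl(p_\ell^{(j)}(w)+o(1)\bigr).
$$
\item If $u$ lies at the vertex $\ell$, then for $0\le j\le m_\ell$
$$
G^{(j)}(\sigma,\zeta+u)=M_\ell\,u^{m_\ell-j}
\Bigl(\frac{m_\ell!}{(m_\ell-j)!}+o(1)\Bigr).
$$
\item If $u\ll r_{\ell+1}$, then $G^{(m_\ell)}(\sigma,\zeta+u)$ has the sign of
$M_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\neq0$ we have the identity of polynomials in $w$
$$
G(\sigma,\zeta+rw)=M_\ell\,r^{m_\ell}\,w
\prod_{\text{level}\le\ell}\Bigl(w-\frac{\rho_i}{r}\Bigr)
\prod_{\text{level}>\ell}\Bigl(1-\frac{rw}{\rho_i}\Bigr).
$$
Divide it by $M_\ell r^{m_\ell}$. The result reduces in $\kappa[w]$ to $p_\ell$
if $r=r_\ell$, and to $w^{m_\ell}$ if $r$ lies at the vertex $\ell$.
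Differentiating in $w$ gives (1), and also (2) on taking $r=u$ and $w=1$. Since
$p_\ell$ is monic of degree $m_\ell$, these imply (3), except when $\ell=0$ and
$u=0$. In that case the derivative equals $M_0$.
\end{proof}

\subsection{Separation by derivatives}
\mbox{}

At a point $(\sigma,z)$ we put
$\Lambda:=1+|z|+\max_i|\zeta_i(\sigma)|$, where the $\zeta_i$ are the roots
of~$G$.

\begin{proposition}\label{thom}
Let $\sigma,\tau$ be small points, and let $a=(\sigma,z_a)$ and $b=(\tau,z_b)$
satisfy $G(a)G(b)>0$. Assume that for every $j\ge1$ one of the following holds:
\begin{itemize}
\item[(S)] $G^{(j)}$ has the same nonzero sign at $a$ and at $b$;
\item[(N)] $\Lambda^jG^{(j)}\ll G$ both at $a$ and at $b$.
\end{itemize}
Then, for every real root $\zeta$ of $G$, the function $z-\zeta$ has the same
sign at $a$ and at $b$.
\end{proposition}

\begin{proof}
Assume that $u_a:=z_a-\zeta(\sigma)$ and $u_b:=z_b-\zeta(\tau)$ have opposite
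signs. Exchanging the points, we may assume that the position of $u_b$ (at
$\tau$) is not above the position of $u_a$ (at $\sigma$). Changing $z$ to $-z$,
we may also assume that $u_a>0>u_b$.

We first observe that the following situation is impossible for every $\ell$:
\begin{equation}\label{imposs}
u_b\ll r_{\ell+1}(\tau)\quad\text{and}\quad
\sgn G^{(j)}(b)=\sgn M_\ell\ \text{ for all } 0\le j<m_\ell .
\end{equation}
Indeed, by Lemma~\ref{initial}(3), $G^{(m_\ell)}(\tau,\cdot)$ would have the
sign of $M_\ell$ on the interval $[z_b,\zeta(\tau)]$. By descending induction
on $j$ so would every $G^{(j)}(\tau,\cdot)$ with $j<m_\ell$. But $G$ vanishes
at the right end of the interval.

\smallskip
\noindent\textbf{Case 1.} $u_a$ lies at the vertex $\ell$.

Let $j\le m_\ell$. By Lemma~\ref{initial}(2), $G^{(j)}(a)$ has the sign of
$M_\ell$ and $G(a)\lesssim u_a^jG^{(j)}(a)$. As $u_a\le\Lambda$, condition (N)
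fails, so (S) holds. This gives \eqref{imposs}.

\smallskip
\noindent\textbf{Case 2.} $u_a$ lies on the edge $\ell$.

Let $w_a>0$ and $w_b\le0$ be the residues in $\kappa$ of $u_a/r_\ell(\sigma)$
and $u_b/r_\ell(\tau)$, and put $p:=\sgn(M_\ell)\,p_\ell$. Note that
$r_\ell\lesssim\Lambda$ at both points. Lemma~\ref{initial}(1) has two
consequences.
\begin{itemize}
\item If (N) holds for $j$, then $p^{(j)}(w_a)=p^{(j)}(w_b)=0$.
\item If (S) holds for $j$, with sign $\epsilon_j$, then
$\epsilon_jp^{(j)}\ge0$ at $w_a$ and at $w_b$.
\end{itemize}
We claim that, for $0\le j\le m_\ell$, condition (S) holds and
$\epsilon_jp^{(j)}>0$ on the open interval $(w_b,w_a)$. For $j=m_\ell$ this is
clear, since $p^{(j)}$ is a nonzero constant. If it is true for $j+1$, then
$p^{(j)}$ is strictly monotone on $[w_b,w_a]$. It cannot vanish at both ends,
so (S) holds. Being monotone and nonnegative at the ends, $\epsilon_jp^{(j)}$
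is positive inside. The claim is proved.

Since $p(0)=0$, the claim for $j=0$ forces $w_b=0$, that is,
$u_b\ll r_\ell(\tau)$. For $j\le m_{\ell-1}$, the sign of $p^{(j)}$ just to the
right of $0$ is that of the lowest nonzero coefficient of $p$. Hence
$\epsilon_j=\sgn M_{\ell-1}$. This gives \eqref{imposs} for $\ell-1$.
\end{proof}

\subsection{Common charts}
\mbox{}

Let $\cA=A$ or $\cA=\cN_n$. Let $f\in\cA$ be reduced and prepared, with
discriminant $\Delta$, and let $a=(a',z_a)$ and $b=(b',z_b)$ be two points.

\begin{definition}\label{chart}
A \emph{common chart} for $a$ and $b$ consists of a real closed field
$\R\subset k\subset K$ and a map $\varphi\in(\cN^*)^d$, in any number of
variables $\bs$, such that:
\begin{enumerate}
\item every element of $k$ is bounded by a value $h(a)$ and by a value $h'(b)$,
with $h,h'\in\cA$;
\item $a'=\varphi(\sigma)$ and $b'=\varphi(\tau)$ for small points
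$\sigma,\tau$;
\item $\Delta\circ\varphi$ is a monomial times a unit.
\end{enumerate}
If $\cA=\cN_n$ we also require $k=\R$, $\varphi\in\cN^d$ and $\varphi(0)=0$.
\end{definition}

\begin{proposition}\label{connect}
Assume that $a$ and $b$ have the same type $(I,P)$ on $\cA$ and admit a common
chart. Then they lie in a semialgebraically connected subset of $K^n$ on which
no factor of $f$ outside $I$ vanishes. If $\cA=\cN_n$, the factors are taken up
to units, and the subset can be chosen inside any given real neighbourhood of
the origin.
\end{proposition}

\begin{proof}
The polynomial $F:=f_1(\varphi(\bs),z)$ is quasi-ordinary. Up to a unit, a
factor $g\notin I$ of $f$ is $g_0g_1$, where $g_0$ divides $f_0$ and
$g_1\notin I$ is a monic factor of $f_1$. The series $g_0\circ\varphi$ is a
monomial times a unit, so it has no zero on the box $Q$ of Remark~\ref{graphs}
when $\eta$ is small.

We apply Proposition~\ref{thom} to $G:=g_1(\varphi(\bs),z)$. If
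$\partial_z^jg_1\notin I$, then (S) holds, because the points have the same
type. If $\partial_z^jg_1\in I$, its values at $a$ and $b$ are negligible. The
roots of a monic polynomial are bounded in terms of its coefficients. So, at
each of the two points and for every $c\in k$, the number $c\Lambda^j$ is
bounded by the value of an element of $\cA$. Thus (N) holds.

Consider the graphs over $Q$ of the real roots of all these polynomials $G$.
They are disjoint, and $(\sigma,z_a)$ and $(\tau,z_b)$ lie on the same side of
each of them. So both points lie in one of the bands into which the graphs cut
$Q\times k$. The image of this band under $\varphi\times\mathrm{id}$, extended
to $K$, is the required set.

In the local case all roots vanish at the origin and $z_a,z_b$ are
infinitesimal. Given a real number $\eta'>0$, we shrink $Q$ so that the roots
are less than $\eta'$ in absolute value, and we intersect the band with
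$\{|z|<\eta'\}$.
\end{proof}

\begin{example}
The common chart is needed. Let $g:=z^2-(y-x)(y-2x)$, and take
$a=(\varepsilon,0,\varepsilon^2)$ and
$b=(\varepsilon,3\varepsilon,\varepsilon^2)$. Then $g$ and its $z$-derivatives
have the same signs at $a$ and $b$, but the points lie in different components
of $\{g<0\}$. They are separated by $2y-3x$, a function on the base. In the
next sections we use such functions to produce a common chart.
\end{example}

\section{Walls in any dimension}\label{sec-all}

We say that $\Delta\in\R[\bx]$ has \emph{simple normal crossings} if, at every
point of $\R^d$, the distinct irreducible factors of $\Delta$ which vanish
there have linearly independent differentials. In this section we prove the
following theorem.

\begin{theorem}\label{main1}
Let $t$ be a piecewise polynomial function on $\R^n$. Assume that it has a
prepared wall polynomial whose discriminant $\Delta$ satisfies one of the
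following conditions:
\begin{enumerate}
\item $\Delta$ is a product of complex polynomials of degree at most one;
\item $\Delta$ has simple normal crossings.
\end{enumerate}
Then $t$ is sup-inf definable.
\end{theorem}

In the next two lemmas $a$ and $b$ have the same type $(I,P)$ on $A$.

\begin{lemma}\label{linear}
If $\Delta$ satisfies {\rm(1)}, then $a$ and $b$ admit a common chart after
moves.
\end{lemma}

\begin{proof}
Let $L$ be the space of real polynomials of degree at most one in $\bx$. Since
$1\notin I$, after an affine change of $\bx$ we may assume that $L\cap I$ is
spanned by $x_1,\dots,x_m$. Take a new infinitesimal $\varepsilon$, and replace
the first $m$ coordinates of both points by
$\varepsilon,\varepsilon^2,\dots,\varepsilon^m$. These are moves, by
Remark~\ref{negl}. Now every nonzero element of $L$ has the same nonzero sign
at $a$ and $b$, whether it lies in $I$ or not.

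Thus $a$ and $b$ define the same total order on $L$. A totally ordered real
vector space of finite dimension is lexicographic. So $L$ has a basis
$l_0,\dots,l_d$ such that $l_0\gg l_1\gg\dots\gg l_d>0$ at both points, where
$k:=\R$. For a complex form $l=\sum c_il_i$ put
$$
l^*:=c_0+c_1s_1+c_2s_1s_2+\dots+c_ds_1\cdots s_d .
$$
If $l\ne0$, this is a monomial times a unit.

Define $\varphi_j:=x_j^*/1^*$. Then $l\circ\varphi=l^*/1^*$ for all $l$, so
$\Delta\circ\varphi$ is a monomial times a unit. The point $\sigma$ with
coordinates $\sigma_i:=l_i(a)/l_{i-1}(a)$ is small, and
$l^*(\sigma)=l(a)/l_0(a)$. Hence $\varphi(\sigma)=a'$. The same holds for $b$.
\end{proof}

\begin{lemma}\label{snc}
If $\Delta$ satisfies {\rm(2)}, then $a$ and $b$ admit a common chart after
moves, for suitable representatives of their classes in the real spectrum.
\end{lemma}

\begin{proof}
The points need not be close to a real point, so we first construct the field
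$k$. Let $O_a\subset K$ be the convex hull of $\{h(a)\mid h\in A\}$. It is a
valuation ring. The polynomials whose value at $a$ lies in its maximal ideal
form the prime ideal
$$
\mathfrak p=\{h\in A\mid 1+hh'\in P\text{ for all }h'\in A\}\supset I .
$$
The order induced on $A/\mathfrak p$ is the one given by $P$. So $\mathfrak p$
and this order are the same for $a$ and for $b$. Let $k$ be the real closure of
the ordered field of fractions of $A/\mathfrak p$, and let $p\in k^n$ be the
image of $(\bx,z)$.

The residue field of $O_a$ is real closed, and a maximal subfield of $O_a$
containing $\R$ maps isomorphically onto it. This gives an $\R$-embedding
$k\to O_a$ for which the coordinates of $a-p$ are $o(1)$. There is a similar
embedding for $b$. We amalgamate two copies of $K$ over these embeddings of
$k$, taking $a$ from the first copy and $b$ from the second. This does not
change their classes in the real spectrum. Now both points are infinitesimally
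close to $p$ over $k$, and Definition~\ref{chart}(1) holds.

Let $u_1,\dots,u_m$ be the irreducible factors of $\Delta$ vanishing at the
projection $p'\in k^d$ of $p$. By the transfer principle their differentials
are independent at $p'$. Complete them to Nash coordinates $u_1,\dots,u_d$ over
$k$ centred at $p'$, and let $\psi$ be the inverse of this coordinate map.

For each $i\le m$ with $u_i\in I$, replace the coordinate $u_i$ of $a'$ and of
$b'$ by a new infinitesimal. The derivatives of $\psi$ are bounded by elements
of $k$, so these are moves, and they preserve Definition~\ref{chart}(1). Now
each $u_i$ with $i\le m$ has the same nonzero sign $\epsilon_i$ at both points.
Every infinitesimal is a difference of two positive infinitesimals. Hence
$$
\varphi:=\psi(\epsilon_1s_1,\dots,\epsilon_ms_m,\
s_{m+1}-s'_{m+1},\dots,s_d-s'_d)
$$
is a common chart, in the variables $s_i$ and $s_i'$.
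\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{criterion} it is enough to show that $t_a-t_b$ lies in
$I:=\langle a,b\rangle_A$ for all $a,b$. We may assume $I\ne A$, so that the
points have the same type $(I,P)$ by Lemma~\ref{septype}. By Lemma~\ref{linear}
or Lemma~\ref{snc} they can be moved to points with a common chart. Take the
set given by Proposition~\ref{connect}, together with the segments of the
moves. It is semialgebraically connected, it contains $a$ and $b$, and no wall
outside $I$ vanishes on it. We conclude by Lemma~\ref{join}.
\end{proof}

\begin{example}
If $n=2$, then $\Delta$ is a polynomial in one variable and (1) holds. This is
Mah\'e's theorem \cite{Ma84}. If the walls are hyperplanes, then
$f_1=\prod(z-l_i)$ has discriminant $\prod_{i<j}(l_i-l_j)^2$, and (1) holds
again. This is the theorem of Lai and Lim \cite{LL}.
\end{example}

\begin{example}
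Let $H(\bx)$ be any product of real affine forms, with any multiplicities, and
let the $c_j$ be distinct nonzero real numbers. The discriminant of
$$
f=\prod_j\bigl(z^p-c_jH(\bx)\bigr)
$$
is a constant times a power of $H$, so (1) holds. For $\mu\neq0$, the
discriminant of
$$
f=(z^2-\bx^{\lambda})^2-\bx^{2\lambda+\mu}
$$
is $256\,\bx^{6\lambda+2\mu}(1-\bx^\mu)$, so (2) holds. In both cases every
piecewise polynomial function with these walls is sup-inf definable.
\end{example}

\section{Three variables}\label{sec-three}

In this section $A=\R[x,y,z]$. We use the following result, which is proved in
\cite{LSS} in any dimension.

\begin{theorem}[\cite{LSS}]\label{lss}
If $\langle a,b\rangle_A$ has height at most two, then
$t_a-t_b\in\langle a,b\rangle_A$ for every piecewise polynomial function $t$.
\end{theorem}

The radical of a proper separating ideal is a real prime ideal \cite{Mad}. So
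in the remaining case it is the ideal of a point $p\in\R^3$, which we call the
\emph{centre} of the pair. By Remark~\ref{negl}, both $a$ and $b$ are
infinitesimally close to $p$.

\subsection{Discriminants with smooth branches}
\mbox{}

The first lemma allows us to work with Nash germs at the centre.

\begin{lemma}\label{extend}
Let $a,b\in K^3$ be infinitesimal points, and let $\iota:B\to\cN_3$ be a
homomorphism of $\R$-algebras, through which we evaluate the elements of $B$.
Assume that $a$ and $b$ have the same type $(I,P)$ on $B$. Assume also that
there are $v_1,v_2,v_3\in B$, nilpotent modulo $I$, whose images are local
coordinates. Then $a$ and $b$ have a common type $(J,P')$ on $\cN_3$ with
$\iota^{-1}(J)=I$.
\end{lemma}

\begin{proof}
In this proof negligible numbers are taken with respect to $B$. Let $J$ be the
set of germs whose value at $a$ is negligible, and let
$P':=\{h\notin J\mid h(a)>0\}$. The values of germs are bounded by real
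numbers. So, by Remark~\ref{negl}, $(J,P')$ is a type which $a$ has, and
$\iota^{-1}(J)=I$.

Choose $m$ with $\theta:=(v_1^2+v_2^2+v_3^2)^m\in I$. Any germ $h$ can be
written $\iota(h_0)+r$, where $h_0\in\R[v_1,v_2,v_3]$ and $r$ has order greater
than $2m$. Then $|r|\le\theta$ at $a$ and at $b$, so $r$ is negligible at both
points. If $h\in P'$, it follows that $h_0\in P$, and then that $h(b)>0$.
\end{proof}

\begin{proposition}\label{smooth}
Let $f\in\cN_3$ be reduced and prepared, and assume that all complex branches
of $\{\Delta=0\}$ at the origin are smooth. Let $a,b$ be infinitesimal points
with the same type $(J,P')$ on $\cN_3$. Then they admit a common chart after
moves. Hence the conclusion of Proposition~\ref{connect} holds for them.
\end{proposition}

\begin{proof}
After a linear change of $(x,y)$ we have
$$
\Delta=(\text{unit})\cdot\prod_i\bigl(y-\phi_i(x)\bigr)^{n_i},
$$
where the $\phi_i$ are complex algebraic power series with $\phi_i(0)=0$. Let
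$\Psi$ be the real vector space spanned by their real and imaginary parts.

\smallskip
\noindent\textbf{Step 1.} \emph{The moves.}

If $x\in J$, replace the $x$-coordinate of both points by a new infinitesimal.
In any case $x$ now has the same nonzero sign at $a$ and $b$, and we may assume
that it is positive. Then every nonzero $\psi\in\Psi$ has, at both points, the
sign of its lowest nonzero coefficient.

Next, if $y-\psi_1\in J$ for some $\psi_1\in\Psi$, replace the $y$-coordinate
of each point by $\psi_1(x)+\varepsilon'$, where $\varepsilon'$ is a further
new infinitesimal. In any case every $y-\psi$ with $\psi\in\Psi$ now has the
same nonzero sign at both points. So $a$ and $b$ define the same total order on
$\R y\oplus\Psi$.

\smallskip
\noindent\textbf{Step 2.} \emph{The chart.}

This order is lexicographic, so it has one archimedean class more than its
restriction to $\Psi$. Changing $y$ to $-y$ if necessary, we find
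$\psi_0\in\Psi$ such that $Y:=y-\psi_0$ is positive and, for every nonzero
$\psi\in\Psi$, either $Y\ll\psi$ at both points or $\psi\ll Y$ at both points.

Let $m$ be the largest order in $x$ of an element of the first kind, with
$m:=0$ if there is none. Then $Y\ll x^m$. If there are elements of the second
kind, let $m'>m$ be their smallest order, so that $x^{m'}\ll Y$. In that case
we define $\varphi$ by
$$
x=s_1s_2,\qquad Y=x^ms_1^{m'-m},\qquad\text{which gives}\qquad
x^{m'}=Ys_2^{m'-m}.
$$
Otherwise we define it by $x=s_2$ and $Y=x^ms_1$. In both cases $a'$ and $b'$
are images of small points.

Finally $y-\phi_i=Y+(\psi_0-\phi_i)$. If the series $\psi_0-\phi_i$ is not
zero, its order $j$ is the order of an element of $\Psi$, so $j\le m$ or
$j\ge m'$. If $j\le m$, then $y-\phi_i$ becomes $x^j$ times a unit. In the
other cases it becomes $Y$ times a unit. Hence $\Delta\circ\varphi$ is a
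monomial times a unit.
\end{proof}

\begin{theorem}\label{main2}
Let $t$ be a piecewise polynomial function on $\R^3$ with wall polynomial $f$.
Assume that at every real zero of $f$ there are local Nash coordinates in which
the germ of $f$ is prepared and all complex branches of its discriminant are
smooth. Then $t$ is sup-inf definable.
\end{theorem}

\begin{proof}
By Lemma~\ref{criterion} and Theorem~\ref{lss}, it is enough to consider a pair
$a,b$ with a centre, which we take as the origin. If $f(0)\neq0$, both points
lie in the same chamber. Otherwise let $I:=\langle a,b\rangle_A$. By
Lemmas~\ref{septype} and~\ref{extend}, the points have a common type $(J,P')$
on $\cN_3$ with $J\cap A=I$. We apply Proposition~\ref{smooth} in the given
Nash coordinates. It joins $a$ and $b$ by a semialgebraically connected set on
which no wall outside $I$ vanishes. By Lemma~\ref{join}, $t_a-t_b\in I$.
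\end{proof}

\begin{example}
The branches may have any mutual contact. The hypothesis holds in particular at
the following points.
\begin{itemize}
\item Quasi-ordinary points, such as normal crossings and pinch points.
\item The vertex of any cone. For a generic linear projection $\Delta$ is
homogeneous, so its branches are lines.
\item Points of any multiplicity at which the initial form of $f$ defines a
smooth complex projective curve. For a generic projection the initial form of
$\Delta$ is reduced.
\end{itemize}
\end{example}

\subsection{Arbitrary walls}
\mbox{}

\begin{notation}\label{radical}
Let $t$ be any piecewise polynomial function on $\R^3$, with wall polynomial
$f$. Choose linear coordinates such that, up to constant factors, $f$ is monic
in $z$ and $\Delta$ is monic in $y$. Let $c_1,\dots,c_r$ be the distinct real
roots of the $y$-discriminant of the reduced polynomial associated with
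$\Delta$. Put
$$
q(x):=\prod_{i=1}^r(x-c_i),\qquad N:=(\deg\Delta)!,\qquad
\rho:=|q(x)|^{1/N}.
$$
If $c\in\R$ and $q(c)\neq0$, the branches of $\Delta$ at the points with $x=c$
are smooth. For every $c\in\R$, the Newton--Puiseux theorem shows that
$\Delta(c\pm u^N,y)$ splits near $u=0$ into factors $y-\phi(u)$. So its
branches there are smooth.
\end{notation}

\begin{theorem}\label{main3}
Every piecewise polynomial function $t$ on $\R^3$ can be written, with
Notation~{\rm\ref{radical}}, as
$$
t=\max_i\min_j\,h_{ij}\bigl(x,y,z,|q(x)|^{1/N}\bigr)
$$
for finitely many real polynomials $h_{ij}$ in four variables.
\end{theorem}

\begin{proof}
Let $B:=A[\rho]$. Given $a$ and $b$, put $I_A:=\langle a,b\rangle_A$ and
$I_B:=\langle a,b\rangle_B$, so that $I_A\subset I_B$. By
Lemma~\ref{criterion} we have to show that $t_a-t_b\in I_B$. We may assume that
$I_B\ne B$. By Theorem~\ref{lss} we may assume that the pair has a centre,
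which we translate to the origin, and that $f(0)=0$. If $q(0)\ne0$, the proof
of Theorem~\ref{main2} gives $t_a-t_b\in I_A$. So let $q(0)=0$. We distinguish
two cases.

\smallskip
\noindent\textbf{Case 1.} $x\notin I_A$.

Then $x$ has the same nonzero sign at $a$ and $b$, and we may assume that it is
positive. Consider the map
$$
\pi(u,y,z):=(u^N,y,z).
$$
Let $\tilde a,\tilde b$ be the preimages of $a,b$ with $u>0$. Since $0$ is a
simple root of $q$, for small $u>0$ the function $\rho\circ\pi$ is $u$ times a
Nash unit. So composition with $\pi$ defines a homomorphism $\iota:B\to\cN_3$,
and the images of $\rho,y,z$ are local coordinates. These three elements are
nilpotent modulo $I_B$, because $\rho^{2N}=q(x)^2$. By Lemma~\ref{extend},
$\tilde a$ and $\tilde b$ have a common type $(J,P')$ on $\cN_3$ with
$\iota^{-1}(J)=I_B$.

The discriminant of the Weierstrass polynomial of $f\circ\pi$ divides
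$\Delta(u^N,y)$. So it is nonzero and its branches are smooth. By
Proposition~\ref{smooth}, $\tilde a$ and $\tilde b$ lie in a semialgebraically
connected set on which $g\circ\pi$ has no zero, for every wall $g\notin I_B$.
We take its image under $\pi$ and apply Lemma~\ref{join} to the ideal
$I_B\cap A$.

\smallskip
\noindent\textbf{Case 2.} $x\in I_A$.

Let $(I_A,P)$ be the common type of $a$ and $b$ on $A$. Take a new
infinitesimal $\varepsilon$, and let $\tilde a,\tilde b$ be obtained from $a,b$
by replacing the first coordinate by $\varepsilon$. Passing from $a$ to
$\pi(\tilde a)$ and from $b$ to $\pi(\tilde b)$ are moves for this type.

Pull back $(I_A,P)$ by the homomorphism
$$
\R[u,y,z]\longrightarrow A,\qquad h\longmapsto h(0,y,z).
$$
We obtain a type on $\R[u,y,z]$, and $\tilde a,\tilde b$ have this type by the
choice of $\varepsilon$. The coordinates $u,y,z$ are nilpotent modulo its
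ideal, so Lemma~\ref{extend} extends it to a type $(J,P')$ on $\cN_3$. For a
wall $g$ we have $g(0,y,z)\equiv g$ modulo $I_A$. Hence $g\notin I_A$ implies
$g\circ\pi\notin J$.

As in Case 1, Proposition~\ref{smooth} joins $\pi(\tilde a)$ to
$\pi(\tilde b)$ without meeting any wall outside $I_A$. Adding the two moves
and applying Lemma~\ref{join}, we get $t_a-t_b\in I_A$.
\end{proof}

\begin{remark}
The radical is used only in Case 1, to make the branches of the discriminant
smooth. By Theorem~\ref{main2}, the walls of a counterexample to the conjecture
in three variables must have a point at which every local Nash projection has a
discriminant with a singular branch.
\end{remark}

\end{document}
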